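\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\X{{\bf X}}

\title[Oriented paths and caterpillars]{The chromatic noncommutative symmetric
function distinguishes oriented paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every oriented path is determined by Campbell's chromatic
noncommutative symmetric function. This settles a problem left open by Hao and
Zhu, who had checked it up to $24$ vertices. The same property is proved for
all oriented caterpillars having at least two leaves on each spine vertex. The
case of arbitrary oriented trees remains open.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $T$ be an oriented tree with $n$ vertices. The \emph{charge} of a set of
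vertices is the number of edges leaving it, minus the number of edges entering
it. Cutting a set $A$ of edges breaks $T$ into $|A|+1$ components. List them by
decreasing charge, components of equal charge being listed by decreasing size.
Their sizes then form a composition $I(A)$ of $n$. If $c_T(I)$ denotes the
number of sets $A$ such that $I(A)=I$, the \emph{chromatic noncommutative
symmetric function} of $T$ is \cite{Cam}
\begin{equation}
\X_T=\sum_{I\vDash n}(-1)^{n-\ell(I)}c_T(I)\,\Psi^I,
\end{equation}
where $(\Psi^I)$ is the basis of noncommutative power sums of the first kind
\cite{NCSF}. Its commutative image is Stanley's chromatic symmetric function of
the underlying tree \cite[Theorem 2.5]{Sta}.

For example, the three oriented paths with three vertices give
\begin{align}
\X_{\bullet\to\bullet\to\bullet}&=\Psi^{3}-\Psi^{12}-\Psi^{21}+\Psi^{111},\\
\X_{\bullet\to\bullet\leftarrow\bullet}&=\Psi^{3}-2\Psi^{12}+\Psi^{111},\\
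\X_{\bullet\leftarrow\bullet\to\bullet}&=\Psi^{3}-2\Psi^{21}+\Psi^{111}.
\end{align}

Let us say that $T$ is \emph{determined} by $\X_T$ if every oriented tree $T'$
with $\X_{T'}=\X_T$ is isomorphic to $T$. By analogy with Stanley's problem on
ordinary trees, Campbell \cite{Cam} asked how far $\X_T$ goes in distinguishing
oriented trees. The closest earlier work is that of Hao and Zhu \cite{HZ}. They
proved that oriented stars and double stars are determined. For paths, they
dealt with several families of orientations and, by computer, with all
orientations on at most $24$ vertices. For caterpillars, they assumed that the
numbers $f_i$ of leaves on the spine vertices are at least $2$, and that the
$f_i$ and all the sums $(f_j+1)+\cdots+(f_k+1)$ are pairwise distinct.

We solve the problem for paths, and remove the distinctness hypothesis for
caterpillars.

\begin{theorem}\label{thm:path}
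Every oriented path $T$ is determined by $\X_T$.
\end{theorem}

\begin{theorem}\label{thm:cat}
Let $T$ be an oriented caterpillar in which every spine vertex carries at least
two leaves. Then, $T$ is determined by $\X_T$.
\end{theorem}

As in \cite{HZ}, the edges are recovered starting from the leaves. The
difficulty is to decide on which side of the tree a given orientation occurs.
For paths, this can be read on compositions with three parts, which are used in
\cite{HZ} for double stars and caterpillars. The idea of rebuilding a tree from
the sizes obtained by cutting one or two edges is due to Orellana and Scott
\cite{OS}. Theorem \ref{thm:cat} also relies on the solution of Stanley's
problem for caterpillars \cite{LS,MMW}.

We assume throughout that $n\ge3$, and write $[P]$ for $1$ or $0$ according to
whether $P$ is true or false.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
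\section{Limbs and cuts}\label{sec:limbs}

A \emph{limb} of $T$ is a component $L$ with at most $n/2$ vertices, obtained
by cutting a single edge $e_L$. Its \emph{root} is its vertex lying on $e_L$,
and its \emph{sign} is its charge $\pm1$. Isomorphisms of limbs preserve the
orientation, the root and the sign. The limbs of size $1$ are the leaves. A
\emph{sublimb} of $L$ is a limb strictly contained in $L$.

Two limbs are either nested or disjoint. The maximal limbs are the branches at
the centroid, or the two halves of $T$ if some edge bisects it. They can be
extracted from the multiset of the isomorphism types of the limbs: pick a
largest one, remove it together with its sublimbs, and repeat. Hence, this
multiset determines $T$. For the same reason, the multiset of the limbs of size
less than $h$ determines their inclusion poset, labeled by isomorphism types.

For $h<n/2$, the numbers of positive and of negative limbs of size $h$ are
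$c_T(h,n-h)$ and $c_T(n-h,h)$. For $h=n/2$, both are equal to $c_T(h,h)$.

Let now $L$ be a limb of size $h$, and set $N=n-h$. For $k\ge1$, consider the
formal sum of compositions
\begin{equation}
W_k(L)=\sum_{A}I(A\cup\{e_L\}),
\end{equation}
where $A$ runs over the sets of $k$ edges of $L$. In each term, $N$ is strictly
greater than the other parts. Choosing an edge of $L$ amounts to choosing a
sublimb. If $L$ has sign $s$, a sublimb of size $q$ and sign $\sigma$ yields
three components of sizes $q$, $h-q$, $N$ and of charges $\sigma$, $s-\sigma$,
$-s$. Its contribution to $W_1(L)$ is therefore
\begin{equation}\label{eq:W1}
\begin{array}{c|cc}
 & \sigma=+ & \sigma=-\\ \hline
s=+ & (q,\,h-q,\,N) & (h-q,\,N,\,q)\\
s=- & (N,\,q,\,h-q) & (N,\,h-q,\,q).
\end{array}
\end{equation}

\begin{proposition}\label{prop:triang}
Suppose that $\X_T=\X_{T'}$, and that $T$ and $T'$ have the same multiset of
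limbs of size less than $h$, where $h\le n/2$. Then, for every $k\ge1$, the sum
of the $W_k(L)$ over the limbs $L$ of size $h$ is the same for $T$ and for $T'$.
\end{proposition}

\begin{proof}
Consider the sum of those $I(A)$ which have $k+2$ parts, one of them being
$N=n-h$. It is the same for both trees. For such a set $A$, there is a unique
component $S$ of size $N$, and the components of $T\setminus S$ are limbs of
total size $h$. Conversely, every family of disjoint limbs of total size $h$ is
obtained in this way from a subtree $S$.

The charge of $S$ is minus the sum of the signs of these limbs. So $I(A)$
depends only on their isomorphism types and on the edges cut inside them. If
there are at least two limbs, they all have size less than $h$. The total
contribution of these families depends only on the labeled poset of the limbs
of size less than $h$, and is thus the same for $T$ and $T'$. What remains is
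the sum of the $W_k(L)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oriented paths}

Draw an oriented path $T$ horizontally. For $1\le h\le n/2$, let $u_h$ and
$v_h$ be the signs of its left and right limbs of size $h$. These signs
describe the orientation, and we have seen that the unordered pairs
$\{u_h,v_h\}$ can be read on $\X_T$. One index $p$ such that $u_p\ne v_p$ is
enough to order all the subsequent pairs.

\begin{proposition}\label{prop:path}
If $u_p=-$ and $v_p=+$, then, for $p<h\le n/2$,
\begin{equation}\label{eq:path}
c_T(h-p,\,n-h,\,p)=[u_h=+]+[v_{h-p}=+].
\end{equation}
\end{proposition}

\begin{proof}
The part $N=n-h$ is greater than the two others. Suppose first that the
component of size $N$ contains an end of the path. Its complement is then a
limb of size $h$. By \eqref{eq:W1}, the required composition occurs exactly
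when this limb is positive and is cut along a negative sublimb of size $p$. The
only negative limb of size $p$ is on the left, whence the term $[u_h=+]$.

Otherwise, the two other components are limbs of sizes $p$ and $h-p$, one at
each end. If both are positive, $N$ is the last part, and if both are negative,
it is the first one. If their signs differ, the component of size $N$ has
charge $0$, and comes after the positive limb and before the negative one. So
the limb of size $p$ must be negative, hence on the left, and the right limb of
size $h-p$ must be positive. This gives the term $[v_{h-p}=+]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
The number of leaves is $c_T(1,n-1)+c_T(n-1,1)$, so that an oriented tree
having the same function as a path is a path. It remains to compute the signs
from $\X_T$, up to reflection.

If $u_h=v_h$ for all $h$, they are already known. If not, let $p$ be the
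smallest index such that $u_p\ne v_p$, and reflect the path if necessary to
have $u_p=-$ and $v_p=+$. All the signs of index at most $p$ are then known. If
$h>p$ and all the signs of index less than $h$ are known, \eqref{eq:path} gives
$u_h$, and the pair $\{u_h,v_h\}$ gives $v_h$.
\end{proof}

For example, the path
\begin{equation}
1\leftarrow2\rightarrow3\leftarrow4\leftarrow5\leftarrow6\leftarrow7
\end{equation}
has $c_T(1,6)=1$, $c_T(2,5)=2$ and $c_T(3,4)=1$. Hence $p=1$, $u_2=v_2=+$, and
$u_3\ne v_3$. As $c_T(2,4,1)=1$, Equation \eqref{eq:path} yields $u_3=-$.

The reconstruction uses fewer than $n$ coefficients, all indexed by
compositions with at most three parts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oriented caterpillars}

A caterpillar is a tree whose vertices of degree at least $2$ form a path, its
\emph{spine}. Call it \emph{thick} if every spine vertex carries at least two
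leaves. The limbs of a caterpillar which are not leaves are obtained by cutting
an edge of the spine. They form at most two chains, one for each end. In the
three lemmas below, all limbs denoted by the letter $L$ are limbs of size
$h\ge3$ of thick oriented caterpillars with $n$ vertices, and $N=n-h$.

A \emph{position} of $L$ is the size $q$ of a sublimb which is not a leaf. This
sublimb is unique, and its sign is called the sign of $q$. By thickness,
\begin{equation}\label{eq:gap}
3\le q\le h-3,\quad\text{and no two positions are consecutive integers.}
\end{equation}
We denote by $a(L)$ the number of positive leaves of $L$, and by $a_q(L)$ that
of its sublimb of size $q$. The positions give the number of leaves on each
spine vertex. Thus, $L$ is determined by its size, its sign, its signed
positions, and the numbers $a_q(L)$ and $a(L)$. By \eqref{eq:W1} and
\eqref{eq:gap}, $a(L)$ is the coefficient in $W_1(L)$ of $(1,h-1,N)$ if $L$ is
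positive, and of $(N,1,h-1)$ if $L$ is negative.

The terms of $W_2(L)$ having exactly one part equal to $1$ are those obtained
by cutting at one position and at one leaf. They are listed in Table
\ref{tab:one}, at the end of the paper.

\subsection{A single limb}

Suppose that $L$ and $L'$ have the same sign and the same signed positions, and
that $a(L)=a(L')$. Set $\Delta_\sigma(q)=a_q(L)-a_q(L')$ if $q$ is a position
of sign $\sigma$, and $\Delta_\sigma(q)=0$ for all other integers $q$. In
$W_2(L)-W_2(L')$, the four rows of Table \ref{tab:one} attached to a position
$q$ of sign $\sigma$ then have the respective coefficients
\begin{equation}\label{eq:delta}
\Delta_\sigma(q),\quad -\Delta_\sigma(q),\quad -\Delta_\sigma(q),\quad
\Delta_\sigma(q).
\end{equation}

\begin{lemma}\label{lem:pos}
A positive limb $L$ is determined by $W_1(L)$ and by the terms of $W_2(L)$
whose third part is $N$.
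\end{lemma}

\begin{proof}
Let $L$ and $L'$ be positive limbs with the same data. By \eqref{eq:W1}, they
have the same signed positions, and $a(L)=a(L')$. For $x,y\ge2$ with $x+y=h-1$,
the coefficient of $(x,1,N,y)$ in $W_2(L)-W_2(L')$ is
\begin{equation}\label{eq:pos}
\Delta_-(y+1)-\Delta_-(y)-\Delta_+(x)=0.
\end{equation}
Let $q$ be a negative position. Since $q-1$ and $q+1$ are not positions, the
values $y=q-1$ and $y=q$ give
\begin{equation}
\Delta_-(q)=\Delta_+(h-q)=-\Delta_+(h-q-1).
\end{equation}
One of $h-q$ and $h-q-1$ is not a position, so that $\Delta_-(q)=0$. Equation
\eqref{eq:pos} now shows that $\Delta_+=0$.
\end{proof}

\begin{lemma}\label{lem:neg}
Two negative limbs $L$ and $L'$ having the same set of positions, the same
$W_1$ and the same $W_2$ are isomorphic.
\end{lemma}

\begin{proof}
We have $a(L)=a(L')$. Suppose that some position $q$ has different signs in $L$
and $L'$. The coefficient of $(N,q,h-q)$ in $W_1$ is
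\begin{equation}
[\,q\text{ is a positive position}\,]+[\,h-q\text{ is a negative position}\,].
\end{equation}
Hence $h-q$ is also a position with different signs in $L$ and $L'$. We may
therefore assume that $q\le h/2$, that $h-q$ is a position, and that $q$ is
positive in $L$ and negative in $L'$.

A negative leaf inside the sublimb of size $q$ of $L$ produces the term
$(q-1,N,1,h-q)$, which does not occur in $W_2(L')$. A positive one produces
$(N,1,q-1,h-q)$. As $q-1<h-q$, this term can occur in $W_2(L')$ only if
$h-q+1$ is a position, which \eqref{eq:gap} forbids. So this sublimb has no
leaf, which is absurd.

Thus, the signed positions agree, and \eqref{eq:delta} applies. The coefficient
of $(q-1,N,1,h-q)$ shows that $\Delta_+(q)=0$ for every position $q$. Let now
$q$ be a negative position. If $q\ge h/2$, the coefficient of $(N,h-q-1,q,1)$
is $\Delta_-(q)$, which must vanish. If $q<h/2$, the coefficient of
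$(N,1,h-q,q-1)$ is
\begin{equation}
\Delta_-(q)-\Delta_-(q-1)-\Delta_-(h-q)=0.
\end{equation}
The second term is zero by \eqref{eq:gap}, and the third one by the previous
case. Hence $\Delta_-=0$.
\end{proof}

\subsection{Two limbs of the same sign}

The \emph{tail} of $L$ is the sublimb corresponding to its greatest position.
It is empty if $L$ has no position.

\begin{lemma}\label{lem:two}
Let $L_1,L_2,L'_1,L'_2$ be limbs of the same sign $s$ and of the same size
$h\ge4$, such that $L_i$ and $L'_i$ have isomorphic tails for $i=1,2$. Suppose
that
\begin{equation}
D_k:=W_k(L_1)+W_k(L_2)-W_k(L'_1)-W_k(L'_2)
\end{equation}
vanishes for $k=1,2,3$. Then, $\{L_1,L_2\}$ and $\{L'_1,L'_2\}$ are equal as
multisets of isomorphism types.
\end{lemma}

\begin{proof}
The limbs $L_i$ and $L'_i$ differ only by the signs of the leaves attached to
the root. Since $D_1=0$, we can set
\begin{equation}
d=a(L_1)-a(L'_1)=a(L'_2)-a(L_2).
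\end{equation}
If $d=0$, then $L_i\simeq L'_i$. Assume from now on that $d\ne0$.

Cutting two leaves gives $(1,1,N,h-2)$ for $s=+$, or $(N,1,1,h-2)$ for $s=-$,
exactly when both leaves are positive. So the sum of the $\binom{a}{2}$ is the
same for the two pairs of limbs, as is the sum of the $a$. It follows that
\begin{equation}\label{eq:swap}
a(L'_1)=a(L_2)\quad\text{and}\quad a(L'_2)=a(L_1).
\end{equation}
It is now sufficient to prove that $L_1$ and $L_2$ have isomorphic tails.

We first compare their signed positions. Let $\delta_\sigma(q)$ be the number
of sublimbs of size $q\ge3$ and sign $\sigma$ in $L_1$, minus the same number
for $L_2$. In $D_2$, the rows of Table \ref{tab:one} with an inside leaf
cancel. A row with an outside leaf of sign $\pm$ has the coefficient
$\pm d\,\delta_\sigma(q)$. If $s=+$, the compositions $(h-q-1,N,q,1)$ give
$\delta_-=0$, and then the $(q,1,N,h-q-1)$ give $\delta_+=0$. If $s=-$, the
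compositions $(N,q,1,h-q-1)$ give $\delta_+=0$, and then the $(N,h-q-1,q,1)$
give $\delta_-=0$. So the four limbs have the same signed positions.

Consider now $D_3$. The terms obtained by cutting three leaves cancel by
\eqref{eq:swap}. Those involving at most one leaf cancel too, since at each
spine vertex, $L_1$ and $L_2$ have together as many positive leaves as $L'_1$
and $L'_2$. There remain the terms obtained by cutting at one position $q$ and
at two leaves. If both leaves are inside the sublimb of size $q$, they cancel
between $L_i$ and $L'_i$. The other ones are listed in Table \ref{tab:two}.

For a fixed $q$, the numbers of positive and negative leaves are $a_q$ and
$m-a_q$ inside the sublimb, and $a-a_q$ and $m'-a+a_q$ outside, where $m$ and
$m'$ are common to the four limbs. So the number of pairs of leaves belonging
to a given row of the table is a polynomial $F(a,a_q)$ of degree two. Let
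$\gamma$ be its coefficient of $a\,a_q$. Writing $z=a(L_1)$ and
$x_i=a_q(L_i)$, the coefficient of this row in $D_3$ is
\begin{equation}
F(z,x_1)+F(z-d,x_2)-F(z-d,x_1)-F(z,x_2)=\gamma\,d\,(x_1-x_2).
\end{equation}
The values of $\gamma$ are given in the table, and none of them is zero. Hence
$a_q(L_1)=a_q(L_2)$ as soon as one of the compositions attached to $q$ has no
other source, and all the rows attached to $q$ then disappear from $D_3$.

Let $s=+$. For a negative position $q$, the composition $(h-q-2,N,q,1,1)$ has
no other source, since no other entry has $N$ as its second part. This disposes
of the negative positions. For a positive one, we can then use
$(q-1,1,N,h-q-1,1)$, since $h-q-1\ge2$ and the other remaining entries with $N$
as third part end with $1,1$.

Let $s=-$. Only three entries do not begin with $N$. For a positive position
$q$, we use $(q-1,N,1,1,h-q-1)$, the only one of them which does not end with
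$1$. For a negative position, we can then use $(h-q-2,N,q,1,1)$.

In both cases, $a_q(L_1)=a_q(L_2)$ for all positions $q$. So the tails are
isomorphic, and \eqref{eq:swap} gives $L'_1\simeq L_2$ and $L'_2\simeq L_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cat}}

We need two known results. The chromatic symmetric function of a tree
determines its degree sequence and its number of paths of each length
\cite[Corollary 5]{MMW}. It therefore recognizes caterpillars, which are the
trees whose diameter and number of leaves add up to $n+1$. Moreover, two
caterpillars with the same chromatic symmetric function are isomorphic
\cite{LS}.

Let $T$ be a thick oriented caterpillar, and suppose that $\X_{T'}=\X_T$. By
these results, $T$ and $T'$ have the same underlying tree. We prove by
induction on $h\le n/2$ that they have the same multiset of limbs of size $h$.
We know from Section \ref{sec:limbs} that they have as many limbs of each size
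and sign. This settles the case $h=1$, and there is no limb of size $2$. For
$h\ge3$, each tree has at most two limbs of size $h$, and Proposition
\ref{prop:triang} applies.

If there is only one limb, we conclude by Lemma \ref{lem:pos} or Lemma
\ref{lem:neg}.

Suppose that there are two limbs of opposite signs. The terms of $W_1$
beginning with $N$ are exactly those coming from the negative limb, and this
limb gives no term of $W_2$ with $N$ as third part. So the positive limbs of
$T$ and $T'$ are isomorphic by Lemma \ref{lem:pos}. The negative limbs then
have the same $W_1$ and $W_2$. They also have the same positions, since the
underlying trees are the same, and Lemma \ref{lem:neg} applies.

Suppose finally that there are two limbs $L_1,L_2$ of the same sign. Their
nonempty tails are the maximal elements among the limbs of size less than $h$
which are not leaves. So the tails are the same in $T$ and $T'$, and Lemma
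\ref{lem:two} applies if $h\ge4$.

If $h=3$, the limbs $L_1$ and $L_2$ are not the two halves of $T$, as they have
the same sign. Hence $n\ge9$, and the only limbs of size at most $4$ are $L_1$,
$L_2$ and the leaves. To obtain components of sizes $1,1,2,n-4$, one has to cut
off some $L_i$, one leaf inside it and one leaf outside. The composition begins
with $1,1$ exactly when both leaves are positive. So, if $P$ is the number of
positive leaves of $T$,
\begin{equation}
c_T(1,1,2,n-4)+c_T(1,1,n-4,2)=\sum_{i=1}^2a(L_i)\bigl(P-a(L_i)\bigr).
\end{equation}
Since $P$ and $a(L_1)+a(L_2)$ are the same for $T$ and $T'$, so is the
unordered pair $\{a(L_1),a(L_2)\}$, which determines the two limbs.

Thus $T$ and $T'$ have the same multiset of limbs, and are isomorphic. \qed

\medskip
The method does not extend as it stands to all caterpillars, since Lemma
\ref{lem:neg} fails without thickness. For example, take a negative limb which
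is a path of size $3$, rooted at one end. Whether its two sublimbs are both
positive or both negative, one finds $W_1=(N,1,2)+(N,2,1)$ and $W_2=(N,1,1,1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

In both tables, a limb of size $h$ and sign $s$ is cut at a position $q$ of
sign $\sigma$, and at some leaves lying inside or outside the sublimb of size
$q$. Let $\lambda$ and $\mu$ be the sums of the signs of the leaves cut inside
and outside. What is left of the sublimb has charge $\sigma-\lambda$, the
component of the root has charge $s-\sigma-\mu$, and the component of size $N$
has charge $-s$. We write
\begin{equation}
q'=q-1,\qquad t=h-q,\qquad t'=t-1,\qquad t''=t-2,
\end{equation}
so that $q',t'\ge2$ and $t''\ge1$. Braces denote two parts arranged in
decreasing order.

\begin{table}[ht]
\[
\begin{array}{c|l|c|c}
\sigma&\text{leaf}&s=+&s=-\\ \hline
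+&+\text{ inside} &(1,\{q',t\},N)&(N,1,q',t)\\
 &-\text{ inside} &(q',t,N,1)&(q',N,1,t)\\
 &+\text{ outside}&(q,1,N,t')&(N,q,1,t')\\
 &-\text{ outside}&(\{q,t'\},N,1)&(N,q,t',1)\\ \hline
-&+\text{ inside} &(t,1,N,q')&(N,1,t,q')\\
 &-\text{ inside} &(t,q',N,1)&(N,\{q',t\},1)\\
 &+\text{ outside}&(t',1,N,q)&(N,1,\{q,t'\})\\
 &-\text{ outside}&(t',N,q,1)&(N,t',q,1)
\end{array}
\]
\caption{One position and one leaf.}\label{tab:one}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|c|c|r|c|c}
\sigma&\text{inside}&\text{outside}&\gamma&s=+&s=-\\ \hline
+& &++&-1&(q,1,1,N,t'')&(N,q,1,1,t'')\\
 & &+-& 2&(q,1,t'',N,1)&(N,q,1,1,t'')\\
 & &--&-1&(t'',q,N,1,1)&(N,q,t'',1,1)\\
 &+&+ & 1&(1,1,q',N,t')&(N,1,1,q',t')\\
 &+&- &-1&(t',1,q',N,1)&(N,1,q',t',1)\\
 &-&+ &-1&(q',1,N,t',1)&(q',N,1,1,t')\\
 &-&- & 1&(q',t',N,1,1)&(q',N,t',1,1)\\ \hline
-& &++&-1&(1,1,t'',N,q)&(N,1,1,q,t'')\\
 & &+-& 2&(t'',1,N,q,1)&(N,1,t'',q,1)\\
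 & &--&-1&(t'',N,q,1,1)&(t'',N,q,1,1)\\
 &+&+ & 1&(t',1,1,N,q')&(N,1,1,t',q')\\
 &+&- &-1&(t',1,N,1,q')&(N,t',1,1,q')\\
 &-&+ &-1&(t',1,q',N,1)&(N,1,q',t',1)\\
 &-&- & 1&(t',q',N,1,1)&(N,t',q',1,1)
\end{array}
\]
\caption{One position and two leaves, not both inside.}\label{tab:two}
\end{table}

\clearpage
\end{document}
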